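\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lex}{\mathbf{Lex}_{\infty}}
\newcommand{\Th}{\mathbf{Th}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\tel}{/\!\!/}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\hD}{\widehat{\mathbb{D}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
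\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}

\title{The internal language of left exact \(\infty\)-categories\\
  by strict gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of a theorem of Nguyen and Uemura, conjectured by
  Kapulkin and Lumsdaine: the \(\infty\)-category of small
  \(\infty\)-categories with finite limits is a localization of the category
  of theories over Martin-L\"of type theory with a unit type,
  \(\Sigma\)-types and intensional identity types. The proof rests on one
  construction in ordinary category theory. It is a model of type theory whose
  contexts are simplicial presheaves with a distinguished discrete subobject,
  and whose operations restrict on these subobjects to those of a prescribed
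  model. This construction takes the place of \(\infty\)-type theories, the
  coherence theorem for cofibrant theories, and strict univalent universes.
\end{abstract}

\section{Introduction}

\emph{Dependent type theory} serves as a language for
\emph{\(\infty\)-categories}, with types standing for objects and identity
types for diagonals. An \emph{internal language theorem} says that this
translation neither loses nor adds information. \citet[Conjecture 3.7]{KL18}
proposed a precise statement for the type theory with a unit type,
\(\Sigma\)-types and intensional identity types. Let \(\Th\) be the category of
its theories, presented as contextual categories. Inverting the homotopy
equivalences in a theory \(T\) gives an \(\infty\)-category \(LT\) with finite
limits, and the conjecture asserts that the functor \(L : \Th \to \Lex\) is a
localization. It was proved by \citet[Theorem 6.2]{NU25}. The purpose of this
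paper is to give a simpler proof of their theorem (Theorem~\ref{thm:main}).

The difficulty is one of \emph{coherence}. A morphism of theories preserves
substitution, identity types and even their eliminators on the nose, while a
left exact functor has no such structure to preserve. One must therefore
produce strict morphisms out of homotopy coherent data.

Several approaches are known. \citet{KS19}, building on \citet{Szu14}, compare
\(\Lex\) with tribes and comprehension categories by way of semisimplicial
fibration categories, and \citet{Che25} extends this to dependent products.
These results concern models in which substitution is not strict. To reach
contextual categories, \citet{NU25} develop \(\infty\)-type theories, equip
\(\Th\) with cofibrations, and show that cofibrant models of a certain
\(\infty\)-type theory are strict. The last step uses the strict univalent
universes of \citet{Shu19}. \citet{Pet26} extends their method to type theory
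with universes.

The work closest to ours is that of \citet{Mar26}, who proves an internal
language theorem for type theory with dependent products and univalent
universes. He lifts whole diagrams of \(\infty\)-categories to strict diagrams
of theories, working in presheaves on the total category of the diagram, and he
connects any two lifts by a zigzag. Our outer strategy is the same as his. What
differs is the strictification, where the difficulty lies. Like Nguyen and
Uemura, he first obtains homotopy coherent type formers on presheaves of spaces
and then rectifies them with Shulman's universes.

Our observation is that for finite limits both of these steps can be omitted.
The presheaves on a model \(\bD\) form a model again, but its display maps need
not be fibrations in the model structure that presents the localization. We
leave them as they are and \emph{embed} them in fibrations. Thus a context is a
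pair \(P \subset X\) of a presheaf on \(\bD\) and a simplicial presheaf. An
identity type is obtained by attaching the identity type of \(\bD\) along
reflexivity and taking a fibrant replacement. Its eliminator is then prescribed
on two subobjects, on one by the computation rule and on the other by the
eliminator of \(\bD\). The inclusion of their union is a trivial cofibration,
so a single lift gives an eliminator that restricts \emph{exactly} to the given
one. No type former is ever constructed up to homotopy, and we need neither
univalence, nor right properness, nor any homotopical structure on \(\Th\)
beyond its weak equivalences.

Apart from the standard fibration category of a theory, we use only textbook
results on model categories and \(\infty\)-categories. Three further ideas are
borrowed. Stability under substitution is arranged by the local universes of
\citet{LW15}. Simplicial presheaves that are representable up to homotopy are
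used as contexts by \citet{KS19} and \citet{NU25}. Assembling a family of
models into a single model is the idea of the multiverse of \citet{Bid21}.

\paragraph{Organization}
Section~\ref{sec:prelim} fixes definitions and states the results we quote. In
Section~\ref{sec:gluing} we construct the model of pairs. In
Section~\ref{sec:diagrams} we use it to show that any family of strict
presentations of a diagram in \(\Lex\) has a common refinement. The theorem is
a formal consequence, drawn in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{\(\infty\)-categories}

By an \(\infty\)-category we mean a quasicategory, and we identify a category
with its nerve. Smallness refers to a fixed Grothendieck universe. We write
\(\Lex\) for the \(\infty\)-category of small \emph{left exact}
\(\infty\)-categories, those with finite limits, and functors preserving finite
limits. We write \(\cP(\cE)\) for the presheaves of spaces on \(\cE\), and
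regard \(\cE\) as a replete full subcategory of it. A functor \(\cC \to \cE\)
is a \emph{localization} if it exhibits \(\cE\) as \(\cC[W^{-1}]\) for some
class \(W\) of arrows, or equivalently for the class of all arrows that it
inverts. A \emph{sieve} is a full subcategory that contains every arrow whose
codomain it contains.

\begin{lemma}
  \label{lem:sieve}
  Let \(\gamma : \bD \to \cE\) be a functor from a small category to a small
  \(\infty\)-category. Then \(\bD\) is a sieve in a small category \(\bB\) such
  that \(\gamma\) extends to a localization \(\beta : \bB \to \cE\).
\end{lemma}
\begin{proof}
  Let \(\Delta/X\) be the category of simplices of a simplicial set \(X\). The
  last-vertex map \(\lambda_X : \Delta/X \to X\) is natural in \(X\) and is a
  localization when \(X\) is an \(\infty\)-category
  \citep[Proposition 7.3.15]{Cis19}. Let \(\bB\) be the contravariant
  Grothendieck construction of the span of categories
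  \[
    \bD \xleftarrow{\ \lambda_{\bD}\ } \Delta/\bD
    \xrightarrow{\ \Delta/\gamma\ } \Delta/\cE .
  \]
  It is fibred over the poset \(\bullet \to \bullet \leftarrow \bullet\), so
  its left fibre \(\bD\) is a sieve. Inverting the cartesian arrows of \(\bB\)
  gives the \(\infty\)-categorical pushout of the span
  \citep[dual of Corollary 3.3.4.3]{Lur09}. Since \(\lambda_{\bD}\) is a
  localization, this pushout is the localization of \(\Delta/\cE\) at some of
  the arrows inverted by \(\lambda_{\cE}\). Inverting the others as well, we
  obtain a localization \(\beta : \bB \to \cE\). We have
  \(\beta|_{\bD} \circ \lambda_{\bD} \simeq \gamma \circ \lambda_{\bD}\) and
  hence \(\beta|_{\bD} \simeq \gamma\). As \(\bD \to \bB\) is a monomorphism,
  replacing \(\beta\) by an equivalent functor makes this an equality.
\end{proof}

\subsection{Simplicial presheaves}
\label{sec:spsh}

Let \(\beta : \bB \to \cE\) be a localization of a small category. Let \(\cM\)
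be the category of simplicial presheaves on \(\bB\), with Yoneda embedding
\(\yo : \bB \to \cM\), and let \(h\) be the composite
\[
  \cM \longrightarrow \cP(\bB) \xrightarrow{\ \beta_!\ } \cP(\cE).
\]
Then \(h\yo \simeq \beta\). We give \(\cM\) the left Bousfield localization of
the injective model structure at the arrows inverted by \(\beta\). Its
cofibrations are the monomorphisms, and \(h\) is the localization at its weak
equivalences \citep[Propositions 4.2.4.4, A.2.8.2 and A.3.7.3]{Lur09}. We use
three facts that hold in any model category with cofibrant objects only.
\begin{itemize}
\item[(M1)] Let \(Y \to Y'\) be a weak equivalence between fibrations over an
  arbitrary object \(X\). Its base change along any map \(X' \to X\), and its
  pullback along any fibration \(Z \to Y'\), are weak equivalences
  \citep[Corollary 7.7.2 and Proposition 13.1.2, applied to
  \(\cM/X\)]{Hir03}.
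\item[(M2)] The functor \(h\) preserves the pullback of a fibration
  \(Y \to X\) along a map \(X' \to X\) when \(X\) and \(X'\) are fibrant
  \citep[Proposition 7.5.6]{Cis19}.
\item[(M3)] Let \(X\) be fibrant. Every object over \(hX\) is equivalent to the
  image of a fibration \(Y \to X\). For such a fibration and any \(K \to X\),
  every arrow \(hK \to hY\) over \(hX\) is represented by a map \(K \to Y\)
  over \(X\) \citep[Corollary 7.6.13]{Cis19}.
\end{itemize}

\subsection{Models and theories}

A \emph{category with attributes} is a category with a presheaf \(\Ty\) of
\emph{types}, a \emph{display map} \(p_A : \Gamma.A \to \Gamma\) for each
\(A \in \Ty(\Gamma)\), and a strictly functorial choice of pullback squares
\[
  \begin{tikzcd}
    \Gamma'.A[\sigma] \arrow[r] \arrow[d] & \Gamma.A \arrow[d, "p_A"] \\
    \Gamma' \arrow[r, "\sigma"'] & \Gamma,
  \end{tikzcd}
\]
called \emph{substitution squares}. A \emph{term} of \(A\) is a section of
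\(p_A\). We do not ask for a terminal object, and we write \(\Gamma.A.A\) for
\(\Gamma.A.A[p_A]\).

\begin{definition}
  \label{def:model}
  A \emph{model} is a category with attributes equipped with the following
  operations, all strictly stable under substitution in \(\Gamma\).
  \begin{enumerate}
  \item A type \(\unit \in \Ty(\Gamma)\) whose display map is invertible.
  \item For \(A \in \Ty(\Gamma)\) and \(B \in \Ty(\Gamma.A)\), a type
    \(\Sigma(A,B) \in \Ty(\Gamma)\) and an isomorphism
    \(\Gamma.A.B \cong \Gamma.\Sigma(A,B)\) over \(\Gamma\).
  \item For \(A \in \Ty(\Gamma)\), a type \(\Id_A \in \Ty(\Gamma.A.A)\) and a
    map \(r_A : \Gamma.A \to \Gamma.A.A.\Id_A\) over the diagonal. For
    \(B \in \Ty(\Gamma.A.A.\Id_A)\) we write
    \[
      r_{A,B} : \Gamma.A.B[r_A] \to \Gamma.A.A.\Id_A.B
    \]
    for the pullback of \(r_A\) along \(p_B\).
  \item For such \(A\) and \(B\), a type \(C\) over \(\Gamma.A.A.\Id_A.B\) and
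    a lift \(d\) of \(r_{A,B}\) through \(p_C\), a term \(\elim(d)\) of \(C\)
    with \(\elim(d) \circ r_{A,B} = d\).
  \end{enumerate}
  A \emph{morphism of models} preserves all of this structure strictly. A
  \emph{theory} is a small model with a terminal object \(1\) such that every
  object is uniquely of the form \(1.A_1.\cdots.A_n\) with \(n \geq 0\).
  Theories and the morphisms preserving \(1\) form a category \(\Th\).
\end{definition}

\begin{remark}
  \label{rem:rules}
  Theories are the contextual categories with these type formers. The unit
  type and \(\Sigma\)-types obey the \(\eta\)-rule, as in \citet{NU25}. The
  parameter \(B\) of the eliminator is that of \citet{GG08}. It is not
  displayed in the arXiv version of \citet{NU25}, but the fibration category of
  a theory, which is used there as well as here, depends on it: without
  \(\Pi\)-types, the eliminator with no parameter does not define transport
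  \citep[Proposition 2.1]{OS25}. We rely on the parameter only through
  Proposition~\ref{prop:standard}. If that proposition is granted, the proof
  remains valid with \(B\) deleted throughout.
\end{remark}

For an object \(\Gamma\) of a small model \(\bC\), the \emph{telescopes}
\(\Gamma.A_1.\cdots.A_n\), regarded as lists of types, and the maps between
them over \(\Gamma\) form a theory \(\bC \tel \Gamma\). Substitution makes
\(\Gamma \mapsto \bC \tel \Gamma\) a functor \(\bC^{\op} \to \Th\). A morphism
of models \(F : \bC \to \bC'\) induces morphisms
\(\bC \tel \Gamma \to \bC' \tel F\Gamma\), naturally in \(\Gamma\).

\begin{example}
  \label{ex:presheaves}
  The category \(\hD\) of presheaves of sets on a small model \(\bD\) is a
  model. A type over \(P\) is a map \(A : P \to \Ty\), and \(P.A\) is the
  presheaf of pairs of an element \(x\) of \(P\) and a term of \(A(x)\). The
  pullback of \(P.A \to P\) along \(x : \yo\Gamma \to P\) is
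  \(\yo(\Gamma.A(x))\). The operations over \(P\) are defined by applying those
  of \(\bD\) over each such \(x\). The results are compatible because the
  operations of \(\bD\) are stable. By the Yoneda lemma,
  \(\hD \tel \yo\Gamma \cong \bD \tel \Gamma\) naturally in \(\Gamma\).
\end{example}

\subsection{The localization of a theory}

Every object of a theory is isomorphic to one of the form \(1.A\). Two maps
into \(1.A\) are \emph{homotopic} if they jointly lift to \(1.A.A.\Id_A\). An
\emph{equivalence} is a map that is invertible up to homotopy, and a
\emph{fibration} is a map isomorphic over its codomain to a display map. We
write \(LT\) for the localization of a theory \(T\) at the equivalences.

\begin{proposition}
  \label{prop:standard}
  Let \(T\) be a theory.
  \begin{enumerate}
  \item \(T\) is a fibration category. In particular, every map is an
    equivalence followed by a fibration. Each \(r_A\) is an equivalence, every
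    trivial fibration has a section, and the homotopy category of \(LT\) is the
    quotient of \(T\) by homotopy.
  \item \(LT\) is left exact, and \(T \to LT\) preserves the terminal object
    and pullbacks of fibrations.
  \item Let \(F : T \to E\) be a functor to a left exact \(\infty\)-category
    that inverts equivalences and preserves the terminal object and pullbacks
    of fibrations. Then \(LT \to E\) preserves finite limits. It is an
    equivalence if \(F\) inverts only the equivalences and every arrow
    \(e \to F\Gamma\) is equivalent over \(F\Gamma\) to the image of a map into
    \(\Gamma\).
  \end{enumerate}
\end{proposition}
\begin{proof}
  For (1) see \citet[Theorem 3.2.5 and Lemma 3.2.14]{AKL15} and
  \citet[Section 2.2]{KL18}. Parts (2) and (3) hold for all fibration
  categories \citep[7.5.6, 7.5.11 and 7.6.15]{Cis19}.
\end{proof}

We thus have a functor \(L : \Th \to \Lex\). A morphism of theories is a
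\emph{weak equivalence} if \(L\) inverts it. We will recognize \(LT\) by the
following criterion.

\begin{lemma}
  \label{lem:recognition}
  Let \(F : T \to E\) be a functor from a theory to a left exact
  \(\infty\)-category that preserves the terminal object, sends substitution
  squares to pullbacks and inverts each \(r_A\). Then \(F\) induces a functor
  \(LT \to E\), which is an equivalence if and only if the following hold:
  \begin{itemize}
  \item[(a)] every type \(A\) such that \(F(p_A)\) is invertible has a term;
  \item[(b)] every arrow \(e \to F\Gamma\) is equivalent over \(F\Gamma\) to
    \(F(p_A)\) for some \(A \in \Ty(\Gamma)\).
  \end{itemize}
\end{lemma}
\begin{proof}
  The two projections \(\Gamma.A.A.\Id_A \to \Gamma.A\) are retractions of
  \(r_A\), so they are identified up to homotopy by any functor that inverts
  \(r_A\). Hence \(F\) respects homotopy and inverts equivalences. If
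  \(LT \to E\) is an equivalence, then (a) holds because trivial fibrations
  have sections. Condition (b) holds because every arrow of \(LT\) is
  represented by a map of \(T\), which we may factor.

  Conversely, assume (a) and (b). By Proposition~\ref{prop:standard} and
  factorization, it is enough to show that \(p_A\) is an equivalence whenever
  \(F(p_A)\) is invertible. By (a), \(p_A\) has a section \(s\). The arrow
  \(F(p_{\Id_A})\) is equivalent to the diagonal of \(F(p_A)\) and hence
  invertible, so \(\Id_A\) has a term too. The two projections
  \(\Gamma.A.A \to \Gamma.A\) therefore agree in the homotopy category.
  Precomposing them with \((s p_A, \id)\) shows that \(s p_A\) is homotopic to
  the identity.
\end{proof}

\section{Gluing a model to simplicial presheaves}
\label{sec:gluing}

Throughout this section, \(\bD\) is a small model that is a sieve in a small
category \(\bB\), and \(\beta : \bB \to \cE\) is a localization that inverts
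the maps \(r_A\) and \(r_{A,B}\) of \(\bD\). Let \(\cM\) and \(h\) be as in
Section~\ref{sec:spsh}. We regard a presheaf on \(\bD\) as an object of \(\cM\)
that is simplicially discrete and empty outside \(\bD\). The full embedding
\(\hD \subset \cM\) preserves pullbacks, monomorphisms and coproducts, and it
preserves representables because \(\bD\) is a sieve.

\begin{definition}
  A \emph{pair} \((P,X)\) consists of \(P \in \hD\), \(X \in \cM\) and a
  monomorphism \(P \to X\). Pairs and commutative squares form a category
  \(\cQ\), with a projection \(\pi : \cQ \to \hD\). A \emph{family} over
  \((P,X)\) consists of a type \(A\) over \(P\) and a map of pairs
  \((P.A, Y) \to (P,X)\) whose first component is \(p_A\) and whose second
  component is a fibration.
\end{definition}

\begin{theorem}
  \label{thm:gluing}
  The category \(\cQ\) carries the structure of a model such that:
  \begin{enumerate}
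  \item \(\pi : \cQ \to \hD\) is a morphism of models;
  \item every display map is a family, and every family is isomorphic over its
    base to a display map;
  \item the second component of each \(r_A\) is a weak equivalence.
  \end{enumerate}
\end{theorem}

We need two lemmas.

\begin{lemma}
  \label{lem:lcc}
  The category \(\cQ\) has finite limits, computed componentwise, and is
  locally cartesian closed.
\end{lemma}
\begin{proof}
  The first claim is clear. Given maps \((R,Z) \to (P,X)\) and
  \(f : (P,X) \to (Q,Y)\), form the pushforward \(f_*Z \to Y\) in \(\cM\). Let
  \(R' \in \hD\) be the subobject of \(f_*Z\) consisting of those
  \(\yo\Gamma \to f_*Z\), for \(\Gamma \in \bD\), that lie over \(Q\) and whose
  transpose \(\yo\Gamma \times_Y X \to Z\) carries \(\yo\Gamma \times_Q P\)
  into \(R\). For a pair \((Q',Y')\) over \((Q,Y)\), a map \(Y' \to f_*Z\) over
  \(Y\) carries \(Q'\) into \(R'\) if and only if its transpose carries
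  \(Q' \times_Q P\) into \(R\). Thus \((R', f_*Z)\) is the pushforward in
  \(\cQ\).
\end{proof}

\begin{lemma}
  \label{lem:refl}
  The maps \(r_A\) and \(r_{A,B}\) of the model \(\hD\) are trivial
  cofibrations in \(\cM\).
\end{lemma}
\begin{proof}
  They are monomorphisms, since \(r_A\) has a retraction and \(r_{A,B}\) is a
  pullback of it. If \(A\) is a type over \(P\), then each of them is a map
  over \(P\) whose base change along any \(\yo\Gamma \to P\) is the Yoneda
  image of a corresponding map of \(\bD\). In \(\cP(\bB)\), the object \(P\) is
  the colimit of the representables over it, and colimits are universal. Our
  map is therefore a colimit of maps inverted by \(\beta_!\), and \(\beta_!\)
  preserves colimits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
  \emph{Types.} Following \citet{LW15}, we define a type over a pair \(\Xi\) to
  be a family \(\widetilde V \to V\), called its \emph{local universe},
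  together with a map \(\chi : \Xi \to V\). Substitution is precomposition with
  \(\chi\). The projection \(\pi\) sends this type to the substitution along
  \(\pi\chi\) of the type of \(\hD\) that is part of the family. We use the
  same letter for a type and its image under \(\pi\). The display map is the
  pullback of \(\widetilde V \to V\) along \(\chi\), with first component
  chosen to be the display map of \(\hD\). This makes \(\cQ\) a category with
  attributes, and \(\pi\) preserves this structure. Every family defines a type
  by taking \(\chi = \id\), so (2) holds.

  \emph{Stability.} The input of each operation in
  Definition~\ref{def:model} is a finite list of types and terms over
  extensions of \(\Xi\). Substitution does not change local universes, and once
  these are fixed, the presheaf on \(\cQ\) of inputs is representable. Indeed,
  each successive entry of the list is a map from an extension of \(\Xi\) to
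  the base of a local universe, or a section of a display map over such an
  extension, and both are classified by pushforwards (Lemma~\ref{lem:lcc}). We
  call the input over the representing object \emph{generic}. To define a
  stable operation, we may thus choose its value freely at each generic input
  and extend by substitution. If the chosen values lie over the operation of
  \(\hD\), then so do all values, because the operation of \(\hD\) is stable.
  So it remains to find one value, lying over that of \(\hD\), for a given
  input over a pair \(\Xi = (P,X)\).

  \emph{Unit and \(\Sigma\)-types.} For the unit type, take the family
  \((P.\unit, X) \to (P,X)\). If \(\Xi.A.B = (P.A.B, Z)\), take for
  \(\Sigma(A,B)\) the family \((P.\Sigma(A,B), Z) \to (P,X)\) given by the
  isomorphism \(P.\Sigma(A,B) \cong P.A.B\).

  \emph{Identity types.} Let \(\Xi.A = (P.A, Y)\) and \(P' = P.A.A.\Id_A\). The
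  diagonal of \(Y\) and the composite \(P' \to P.A.A \to Y \times_X Y\) agree
  on \(P.A\). Factor the induced map from the pushout as a trivial cofibration
  followed by a fibration:
  \[
    \begin{tikzcd}
      P.A \arrow[r, "r_A"] \arrow[d] & P' \arrow[d] & & \\
      Y \arrow[r] & Y \amalg_{P.A} P' \arrow[r, tail, "\sim"] &
      Y' \arrow[r, two heads] & Y \times_X Y.
    \end{tikzcd}
  \]
  The square is a pushout of two monomorphisms of presheaves. Hence \(Y\) and
  \(P'\) are subobjects of \(Y'\) with intersection \(P.A\). We take for
  \(\Id_A\) the family \((P',Y') \to \Xi.A.A\), and for \(r_A\) the inclusion
  \((P.A,Y) \to (P',Y')\). By Lemma~\ref{lem:refl}, \(Y \to Y'\) is a weak
  equivalence, and it is a map between fibrations over \(X\). By (M1) it
  remains a weak equivalence after substitution, which proves (3).

  \emph{The eliminator.} Write \(r_{A,B}\) as \((P_1,X_1) \to (P_2,X_2)\). We
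  claim that \(X_1 \to X_2\) is a monomorphism and that \(P_1 = X_1 \cap P_2\).
  We have just seen this property for the generic \(r_A\), and it is stable
  under pullback in \(\cQ\), so the claim follows. Moreover, \(X_1 \to X_2\) is
  a weak equivalence by (M1), and \(P_1 \to P_2\) is a trivial cofibration by
  Lemma~\ref{lem:refl}. The union \(X_1 \cup P_2\) in \(X_2\) is the pushout
  \(X_1 \amalg_{P_1} P_2\), so \(X_1 \to X_1 \cup P_2\) is a weak equivalence.
  By 2-out-of-3, the inclusion \(X_1 \cup P_2 \to X_2\) is a trivial
  cofibration.

  Now let \(C\) be a type with display map \((P_2.C, Z) \to (P_2,X_2)\), and
  let \(d : (P_1,X_1) \to (P_2.C,Z)\) be a lift of \(r_{A,B}\). By the
  computation rule in \(\hD\), the map \(\elim(\pi d) : P_2 \to P_2.C \to Z\)
  agrees with \(d\) on \(P_1\). We obtain a square with a diagonal filler
  \[
    \begin{tikzcd}[column sep=huge]
      X_1 \cup P_2 \arrow[r, "{d \,\cup\, \elim(\pi d)}"]
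      \arrow[d, tail, "\sim"'] & Z \arrow[d, two heads] \\
      X_2 \arrow[r, equal] \arrow[ur, dotted] & X_2 .
    \end{tikzcd}
  \]
  The filler is a term of \(C\) in \(\cQ\) that extends \(d\) and lies over
  \(\elim(\pi d)\). We take it as \(\elim(d)\).
\end{proof}

\section{Presentations of diagrams}
\label{sec:diagrams}

Let \(J\) be a small category and \(E : J^{\op} \to \Lex\) a functor. A
\emph{presentation} of \(E\) is a functor \(T : J^{\op} \to \Th\) together with
an equivalence \(LT \simeq E\). This section is devoted to the following
result.

\begin{theorem}
  \label{thm:refinement}
  Let \((T_i)_{i \in I}\) be a small, possibly empty, family of presentations
  of \(E\). Then there exist a presentation \(S\) of \(E\) and natural
  transformations \(S \to T_i\) whose components are weak equivalences.
\end{theorem}

We assemble all the theories \(T_i(j)\) into one model \(\bD\), glue it to
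simplicial presheaves, and find the theories \(S(j)\) inside the resulting
model of pairs.

\subsection{The total categories}

Let \(q : \cE \to J\) be the cartesian fibration classified by \(E\). We write
\(f^* : E(j) \to E(k)\) for the action of \(f : k \to j\). An arrow of \(\cE\)
is \emph{vertical} if \(q\) inverts it. Such an arrow is equivalent, over its
codomain, to an arrow in a fibre.

\begin{lemma}
  \label{lem:total}
  \leavevmode
  \begin{enumerate}
  \item The functor \(q\) has a right adjoint \(j \mapsto t_j\), where \(t_j\)
    is terminal in \(E(j)\).
  \item A square in a fibre \(E(j)\) is a pullback there if and only if it is a
    pullback in \(\cE\).
  \item For \(f : k \to j\) and an arrow \(e' \to e\) in \(E(j)\), the square
    formed with the cartesian arrows \(f^*e' \to e'\) and \(f^*e \to e\) is a
    pullback in \(\cE\).
  \item Pullbacks of vertical arrows exist in \(\cE\) and are vertical.
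  \end{enumerate}
\end{lemma}
\begin{proof}
  For \(x \in E(l)\) and \(e \in E(j)\) we have
  \[
    \cE(x,e) \simeq \coprod_{g : l \to j} E(l)(x, g^*e).
  \]
  This gives (1) and (2), since each \(g^*\) is left exact, and (3), since
  \(g^*f^* \simeq (fg)^*\). Every arrow of \(\cE\) is an arrow in a fibre
  followed by a cartesian arrow, so (4) follows by pasting.
\end{proof}

Let \(\bD_i \to J\) be the Grothendieck construction of \(T_i\). An arrow
\((k,\Gamma') \to (j,\Gamma)\) consists of \(f : k \to j\) and a map
\(\sigma : \Gamma' \to T_i(f)\Gamma\). The category \(\bD_i\) is a model. Its
types and operations over \((j,\Gamma)\) are those of \(T_i(j)\) over
\(\Gamma\), and substitution along \((f,\sigma)\) is \(T_i(f)\) followed by
substitution along \(\sigma\). The operations are stable because \(T_i(f)\) is
a morphism of theories. We have \(\bD_i \tel (j,1) \cong T_i(j)\), naturally in
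\(j\).

The equivalence \(LT_i \simeq E\) gives a functor \(\gamma_i : \bD_i \to \cE\)
over \(J\) that preserves cartesian arrows and is the localization
\(T_i(j) \to E(j)\) on each fibre. A substitution square in \(\bD_i\) is pasted
from one in a fibre and one with cartesian horizontal arrows. So \(\gamma_i\)
sends it to a pullback, by Proposition~\ref{prop:standard} and
Lemma~\ref{lem:total}. Also, \(\gamma_i\) inverts each \(r_A\) and therefore
each \(r_{A,B}\).

Let \(\bD = \coprod_i \bD_i\), which is again a model. By
Lemma~\ref{lem:sieve}, the functors \(\gamma_i\) extend to a localization
\(\beta : \bB \to \cE\) with \(\bD\) a sieve in \(\bB\). We are in the
situation of Section~\ref{sec:gluing} and obtain a model \(\cQ\).

\subsection{Good pairs}

A presheaf \(P\) on \(\bD\) is the coproduct of its restrictions \(P_i\) to the
\(\bD_i\). For a pair \(\Xi = (P,X)\) we write \(h\Xi\) for \(hX\).

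\begin{definition}
  A pair \((P,X)\) is \emph{good} if \(X\) is fibrant, \(hX\) belongs to
  \(\cE\), and for every \(i\) the presheaf \(P_i\) is representable and
  \(P_i \to X\) is a weak equivalence. A type \(A\) over a good pair \(\Xi\) is
  \emph{good} if \(\Xi.A\) is good and \(h(p_A)\) is vertical.
\end{definition}

\begin{lemma}
  \label{lem:good}
  The good pairs, all maps between them, and the good types form a submodel
  \(\cG\) of \(\cQ\). The functor \(h : \cG \to \cE\) sends substitution
  squares to pullbacks and inverts each \(r_A\).
\end{lemma}
\begin{proof}
  Let \(\sigma : \Xi' \to \Xi\) be a map of good pairs and \(A\) a good type
  over \(\Xi\). The second components of the substitution square are fibrant,
  and \(h\) sends this square to a pullback by (M2). By
  Lemma~\ref{lem:total}(4), the object \(h(\Xi'.A[\sigma])\) lies in \(\cE\)
  and is vertical over \(h\Xi'\). For each \(i\), the square of the
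  restrictions \(P_i\) is the Yoneda image of a substitution square of
  \(\bD_i\), so \(h\) sends it to a pullback as well. The map between these two
  squares is a weak equivalence at three corners and hence at the fourth. Thus
  \(A[\sigma]\) is good.

  Unit and \(\Sigma\)-types are good because \(\Xi.\unit \cong \Xi\) and
  \(\Xi.\Sigma(A,B) \cong \Xi.A.B\) over \(\Xi\). The map
  \(r_A : \Xi.A \to \Xi.A.A.\Id_A\) is a weak equivalence on second components
  by Theorem~\ref{thm:gluing}, and on each \(P_i\) by Lemma~\ref{lem:refl}.
  Hence its codomain is good. Finally, \(h(p_{\Id_A})\) is equivalent to the
  diagonal of \(h(p_A)\), which is vertical. The eliminator needs no check,
  since we have kept all maps.
\end{proof}

\begin{lemma}
  \label{lem:lifting}
  Let \(\Xi = (P,X)\) be a good pair.
  \begin{itemize}
  \item[(a)] Every good type \(A\) over \(\Xi\) such that \(h(p_A)\) is
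    invertible has a term.
  \item[(b)] Every vertical arrow \(e \to h\Xi\) is equivalent over \(h\Xi\) to
    \(h(p_A)\) for some good type \(A\).
  \end{itemize}
\end{lemma}
\begin{proof}
  Write \(P_i \cong \yo(j_i,\Gamma_i)\), so that
  \(\gamma_i(j_i,\Gamma_i) \simeq hX\). A type of \(\hD\) over \(P\) is the
  same as a choice, for each \(i\), of a type \(A_i\) of \(T_i(j_i)\) over
  \(\Gamma_i\), and likewise for terms.

  (a) Let \(\Xi.A = (P.A,Y)\). Since \(A\) is good, each \(\gamma_i(p_{A_i})\)
  is equivalent to \(h(p_A)\) and thus invertible. By
  Lemma~\ref{lem:recognition}, each \(A_i\) has a term. Together these terms
  give a map \(P \to P.A \to Y\) over \(X\). It extends along the monomorphism
  \(P \to X\) to a section of the trivial fibration \(Y \to X\).

  (b) By Lemma~\ref{lem:recognition}, there are types \(A_i\) with
  \(h(P_i.A_i) \simeq e\) over \(hX\). They define a type \(A\) over \(P\). By
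  (M3), there are a fibration \(Y' \to X\) with \(hY' \simeq e\) over \(hX\)
  and weak equivalences \(P_i.A_i \to Y'\) over \(X\). Factor the induced map
  \(P.A = \coprod_i P_i.A_i \to Y'\) as a monomorphism \(P.A \to Y\) followed
  by a trivial fibration. Then \((P.A,Y) \to (P,X)\) is a family, and by
  Theorem~\ref{thm:gluing}(2) it defines a good type as required.
\end{proof}

\subsection{The common refinement}

\begin{proof}[Proof of Theorem~\ref{thm:refinement}]
  \emph{The empty contexts.} For \(j \in J\), let \(H_j\) be the presheaf of
  sets \(J(q\beta(-), j)\) on \(\bB\). It is the restriction of
  \(\cE(-,t_j)\) along the localization \(\beta\), so \(hH_j \simeq t_j\)
  naturally in \(j\). Let \(H_j \to X_j\) be a functorial trivial cofibration
  into a fibrant object, and put \(\Xi_j = (H_j|_{\bD}, X_j)\). The restriction
  of \(H_j\) to \(\bD_i\) is represented by \((j,1)\). Its inclusion into
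  \(H_j\) is sent by \(h\) to the arrow \(\gamma_i(j,1) \to t_j\) over
  \(\id_j\), which is invertible because \(\gamma_i(j,1)\) is terminal in
  \(E(j)\). Hence \(j \mapsto \Xi_j\) is a functor \(J \to \cG\).

  \emph{Size.} The model \(\cG\) is large, so we pass to a small part of it.
  Start with the pairs \(\Xi_j\). To the pairs and types obtained so far, add
  their extensions, their substitutions along maps between these pairs, the
  results of the type formers, and one type as in Lemma~\ref{lem:lifting}(b)
  for each vertical arrow into each \(h\Xi\). Since \(\cQ\) is locally small
  and \(\cE\) is small, this adds only a small set. After countably many rounds
  we have a small submodel \(\cG_0 \subset \cG\), containing all maps between
  its objects, in which Lemma~\ref{lem:lifting} still holds.

  \emph{The diagram.} Define \(S : J^{\op} \to \Th\) by
  \(S(j) = \cG_0 \tel \Xi_j\). The projection \(\pi\), followed by substitution
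  along \(\yo(j,1) \to H_j|_{\bD}\) for \((j,1) \in \bD_i\), gives morphisms of
  theories
  \[
    \pi_i : S(j) \longrightarrow \hD \tel \yo(j,1)
    \cong \bD_i \tel (j,1) \cong T_i(j),
  \]
  natural in \(j\).

  \emph{Comparison with \(E\).} Let \(\bS \to J\) be the Grothendieck
  construction of \(S\). Its objects \((j,\Theta)\) consist of \(j \in J\) and
  a telescope \(\Theta\) over \(\Xi_j\). An arrow
  \((k,\Theta') \to (j,\Theta)\) consists of \(f : k \to j\) and a map
  \(\Xi_k.\Theta' \to \Xi_j.\Theta\) over \(\Xi_k \to \Xi_j\). Define
  \(\varphi : \bS \to \cE\) by \(\varphi(j,\Theta) = h(\Xi_j.\Theta)\). The
  natural vertical arrows \(\varphi(j,\Theta) \to t_j\) transpose to
  isomorphisms \(q\varphi(j,\Theta) \cong j\), so we may regard \(\varphi\) as
  a functor over \(J\). By Lemma~\ref{lem:good}, it sends a cartesian arrow to
  a pullback of \(t_k \to t_j\) along a vertical arrow, and this is cartesian
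  by Lemma~\ref{lem:total}(3). Thus \(\varphi\) corresponds to a natural
  transformation with components \(\varphi_j : S(j) \to E(j)\).

  Each \(\varphi_j\) preserves the terminal object. By Lemmas~\ref{lem:good}
  and~\ref{lem:total}(2), it sends substitution squares to pullbacks and
  inverts each \(r_A\). Lemma~\ref{lem:lifting} supplies conditions (a) and (b)
  of Lemma~\ref{lem:recognition}. Hence \(\varphi\) induces an equivalence
  \(LS \simeq E\).

  Finally, for \(\Xi_j.\Theta = (P,X)\), the weak equivalences \(P_i \to X\)
  are natural in \(\Theta\) and lie over \(X_j\). They identify \(\varphi_j\)
  with the composite of \(\pi_i\) and \(T_i(j) \to E(j)\). By 2-out-of-3,
  \(L\pi_i\) is an equivalence.
\end{proof}

\section{The internal language theorem}
\label{sec:main}

Let \(W\) be the class of weak equivalences in \(\Th\).

\begin{theorem}[{\citealp[Theorem 6.2]{NU25}}]
  \label{thm:main}
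  The functor \(L : \Th \to \Lex\) induces an equivalence of
  \(\infty\)-categories \(\Th[W^{-1}] \simeq \Lex\).
\end{theorem}

\begin{remark}
  Nguyen and Uemura state the theorem for a functor defined by means of
  \(\infty\)-type theories, which they identify with \(L\). We work with \(L\)
  from the start, as \citet{KL18} do, and \(W\) is the same class as in
  \citet{NU25}.
\end{remark}

\subsection{Proof of the theorem}

Put \(\cA = \Th[W^{-1}]\), with localization functor \(\ell : \Th \to \cA\),
and let \(\overline{L} : \cA \to \Lex\) be induced by \(L\). We use
Theorem~\ref{thm:refinement} for \(I\) empty and for \(I\) with two elements.
These cases give an inverse of \(\overline{L}\) on every small part of \(\Th\).

\begin{lemma}
  \label{lem:inverse}
  Let \(\cC \subset \Th\) be a small full subcategory, and let
  \(\cX \subset \Lex\) be the full subcategory spanned by its image. There is a
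  functor \(\overline{R} : \cX \to \cA\) such that \(\overline{L}\,\overline{R}\)
  is equivalent to the inclusion of \(\cX\) and
  \(\overline{R} \circ L|_{\cC} \simeq \ell|_{\cC}\).
\end{lemma}
\begin{proof}
  The \(\infty\)-category \(\cX\) is essentially small. By
  Lemma~\ref{lem:sieve}, the functor \(L|_{\cC}\) extends to a localization
  \(\beta : K \to \cX\) of a small category \(K \supset \cC\). By
  Theorem~\ref{thm:refinement} for \(J = K^{\op}\) and the empty family, there
  is a functor \(R : K \to \Th\) with \(LR \simeq \beta\). It sends the arrows
  inverted by \(\beta\) into \(W\), so \(\ell R \simeq \overline{R}\beta\) for
  some \(\overline{R}\). Then \(\overline{L}\,\overline{R}\beta \simeq \beta\),
  and the first claim follows because \(\beta\) is a localization.

  Both \(R|_{\cC}\) and the inclusion \(\cC \to \Th\) are presentations of
  \(L|_{\cC}\). By Theorem~\ref{thm:refinement} they are connected by a span of
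  natural weak equivalences. Hence
  \(\overline{R} \circ L|_{\cC} \simeq \ell R|_{\cC} \simeq \ell|_{\cC}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The functor \(\overline{L}\) is essentially surjective by
  Theorem~\ref{thm:refinement} for the terminal category \(J\) and the empty
  family. For theories \(T\) and \(T'\), we show that the map
  \(u : \cA(T,T') \to \Lex(LT,LT')\) is an equivalence.

  Let \(\cC\) be a small full subcategory of \(\Th\) containing \(T\) and
  \(T'\), and let \(\cA_{\cC}\) be its localization at the weak equivalences.
  The equivalence \(\overline{R} \circ L|_{\cC} \simeq \ell|_{\cC}\) of
  Lemma~\ref{lem:inverse} descends to \(\cA_{\cC}\). Consider
  \[
    \cA_{\cC}(T,T') \xrightarrow{\ \kappa\ } \cA(T,T')
    \xrightarrow{\ u\ } \Lex(LT,LT') \xrightarrow{\ v\ } \cA(T,T'),
  \]
  where \(\kappa\) is the canonical map and \(v\) is \(\overline{R}\) followed
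  by conjugation with this equivalence. Then \(vu\kappa \simeq \kappa\), and
  \(uv\) is an equivalence because \(\overline{L}\,\overline{R}\) is fully
  faithful.

  The category \(\Th\) is the filtered union of the subcategories \(\cC\).
  Localization and mapping spaces commute with filtered colimits, so any two
  components of \(\cA(T,T')\), and any element of one of its homotopy groups,
  come from \(\cA_{\cC}(T,T')\) for some \(\cC\). The relation
  \(vu\kappa \simeq \kappa\) for this \(\cC\) shows that \(u\) is injective on
  components and on all homotopy groups. Since \(uv\) is an equivalence, \(u\)
  also has a homotopy section. It is therefore bijective on components, so the
  section meets every component, and \(u\) is surjective on all homotopy
  groups.
\end{proof}

\subsection{Variants}

The construction of the eliminator in Theorem~\ref{thm:gluing} uses only that
\(r_{A,B}\) is a pullback of the generic \(r_A\) and is a weak equivalence on
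both components. The same argument applies if \(B\) is a telescope of any
length. It also applies to based path induction. There the relevant map is the
base change of \(r_A\) along a term \(\Xi \to \Xi.A\), and (M1) applies because
\(Y \to Y'\) is a weak equivalence between fibrations over the first factor of
\(Y \times_X Y\).

We do not treat \(\Pi\)-types. The first component of a pushforward in \(\cQ\)
(Lemma~\ref{lem:lcc}) is in general not the pushforward in \(\hD\), so \(\pi\)
would fail to preserve the evident \(\Pi\)-types. For the corresponding theorem
on locally cartesian closed \(\infty\)-categories, see \citet[Theorem
6.25]{NU25} and \citet[Theorem 5.33]{Pet26}.

\section{Conclusion and future work}

The coherence problem in the internal language theorem for left exact
\(\infty\)-categories reduces to extending an eliminator along the trivial
cofibration \(X_1 \cup P_2 \to X_2\). The rest of the proof passes from one
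model to a diagram of models, and from diagrams to the localization. It would
be interesting to know whether replacing the subobject \(P \subset X\) by a
relation between \(P\) and \(X\) gives an equally direct treatment of dependent
products.

\end{document}
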